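# Almost parametric estimation in nonlinear errors-in-variables regression with arbitrary error laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butucea and Taupin asked whether the parameter of a nonlinear errors-in-variables regression can always be estimated at rate $n^{-1/2}$, whatever the law of the measurement error. We show that it cannot. With Gaussian errors, the model $\theta x^\alpha$, $\alpha>0$, admits this rate exactly when $\alpha$ is rational. Our main theorem shows that the answer is nevertheless almost yes. For every identifiable analytic regression model with a bounded regular design, and for arbitrary error laws, a minimum distance estimator attains the rate $n^{-1/2+\delta}$ for each $\delta>0$, outside a sparse set of sample sizes. An intercept is covered when the response noise is symmetric. For Gaussian errors the previous general bounds were slower than every power of $n$. We also prove that the loss $\delta$, the proviso on the intercept, analyticity and the exceptional set are all unavoidable.

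## 1. Introduction and results

### 1.1 The problem and previous work

We observe $n$ independent copies of
$$Z=X+\varepsilon,\qquad Y=f_\theta(X)+\xi ,$$
where $X,\varepsilon,\xi$ are independent. The law of $\varepsilon$ is known. The laws $G$ of $X$ and $H$ of $\xi$ are unknown.

Improving on Taupin [2], Butucea and Taupin [1] estimate $\theta$ by deconvolving a least squares criterion with a weight $w$. Suppose that $\varepsilon$ is Gaussian and that the Fourier transforms of $w$, $wf_\theta$, $wf_\theta^2$ and their $\theta$-derivatives decay like $e^{-b|t|^r}$. For $0<r<2$ their risk bound has the form $\exp\{-c(\log n)^{r/2}\}$. Any $r>1$ forces $f_\theta$ to be a ratio of entire functions. So for a function with a branch point or an essential singularity, such as a fractional power or the Arrhenius law, their bound is at best $\exp(-c\sqrt{\log n})$. They state as their main open question:

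> Is it possible to construct a $\sqrt n$-consistent estimator of $\theta^0$ for all regression functions and without any restriction on the smoothness of the errors density?

Later versions of their method [3, 4] use conditions of the same type. The estimators of Tsiatis and Ma [5] and of Jiang, Ma and Carroll [6] presuppose that an integral equation has a solution yielding a nonsingular estimating equation. Schennach and Hu [7] prove identification in great generality and study a sieve estimator. Parametric or nearly parametric rates are known when the latent points satisfy exact polynomial equations: see González-Sanz, Mordant, Samperio and Sen [8] and, for spheres, Capitao-Miniconi and Gassiat [9]. We know of no earlier polynomial rate for general analytic models with Gaussian errors, and of no earlier answer to the question above.

### 1.2 The upper bound

Let $X$ take values in a known compact box $\mathcal X\subset\mathbb R^p$. Let $\Theta$ be a compact subset of a Euclidean space, and let $\theta_0\in\Theta$ be the true value. We assume the following.

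**(A) Analyticity.** The real functions $f_\theta$ extend to bounded holomorphic functions on one complex neighbourhood $\Omega$ of $\mathcal X$, and $\sup_\Omega|f_\theta-f_{\theta'}|\le C|\theta-\theta'|$.

**(D) Design.** $G$ is *$\kappa$-regular* for some integer $\kappa\ge1$. This means that its support $S\subset\mathcal X$ is a union of compact convex sets, each containing a ball of radius $1/\kappa$, and that
$$G(dx)\ge\kappa^{-1}\min\{1,\operatorname{dist}(x,S^c)\}^{\kappa}\,dx .$$
Neither $S$ nor $\kappa$ is known, and no smoothness is required.

**(I) Identifiability.** One of the following holds, for some $c>0$ and all $\theta\in\Theta$.

- **(I+)** $\max_{\mathcal X}(f_\theta-f_{\theta_0})-\min_{\mathcal X}(f_\theta-f_{\theta_0})\ge c|\theta-\theta_0|$, and $H$ is arbitrary.
- **(I−)** $\max_{\mathcal X}|f_\theta-f_{\theta_0}|\ge c|\theta-\theta_0|$, and $H$ is known to be symmetric about $0$.

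These are the usual conditions of identifiability and full rank. In (I+) they are taken modulo constants, any intercept being absorbed into $\xi$. We make no assumption on the moments, densities or characteristic functions of the errors.

Let $\Phi_{\theta,G,H}$ be the characteristic function of $(Z,Y)$ and $\Phi_n$ its empirical version. Put $\|\Phi\|_*^2=\int|\Phi(v)|^2e^{-|v|}dv$ and $t_n=n^{-1/2}\log n$. Let $(\hat\theta_n,\hat\kappa,\hat G,\hat H)$ minimize, to within $t_n$,
$$\|\Phi_n-\Phi_{\theta,G,H}\|_*+\kappa t_n$$
over $\theta\in\Theta$, $\kappa\ge1$, $\kappa$-regular $G$, and all $H$ (all symmetric $H$ under (I−)). By separability the choice can be made measurably from a countable set. This is an estimator of Wolfowitz's type [10].

Write $r_n=\mathbb E|\hat\theta_n-\theta_0|^2$. Group the sample sizes into blocks by the index $j(n)=\lfloor\log_2\log n\rfloor$.

**Theorem 1.** *Assume (A), (D) and (I).*

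1. *For every $\delta>0$ there is a set $\mathcal E\subset\mathbb N$ with $|\mathcal E\cap[1,J]|=O(\log^2J)$ such that*
$$r_n\le n^{-1+\delta}\qquad\text{whenever }j(n)\notin\mathcal E .$$
2. *Suppose that the characteristic functions of the errors satisfy $|\psi_\varepsilon(s)\psi_H(t)|\ge ce^{-C(|s|+|t|)}$. Then $r_n\le n^{-1+o(1)}$ along all $n$.*
3. *In every case $r_n\le n^{-c/\log\log n}$ for some $c>0$ and all large $n$.*

Part 2 covers Laplace, logistic, Student and Cauchy errors.

### 1.3 The lower bounds

For a law $\omega$ on a compact interval, let $\mathcal G(\omega)$ be the set of laws $g\omega$ with $g$ continuous and $g\ge\frac12$.

**Theorem 2.** *Let $p=1$ and $\varepsilon\sim N(0,1)$. Except in (b), let $\xi\sim N(0,1)$, with this law known.*

**(a) The rate $n^{-1/2}$ is unattainable.** *Let $\omega$ be uniform on $[1,2]$. Let $f_\theta(x)=\theta e^{-1/x}$, or $f_\theta(x)=\theta x^\alpha$ with $\alpha$ irrational. No estimator satisfies $\hat\theta_n-\theta=O_P(n^{-1/2})$ at every $(\theta,G)\in[1,2]\times\mathcal G(\omega)$. For rational $\alpha>0$ such an estimator exists.*

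**(b) The intercept is different.** *Let $f_\theta(x)=\theta+\log x$ and $\omega(dx)=dx/x$ on $[1,e]$. Over $\theta\in[0,1]$, $G\in\mathcal G(\omega)$, and centred $H$ of variance at most $1$, the minimax mean squared error is at least $n^{-C/\log\log\log n}$ for all large $n$.*

*In (c) and (d), $\omega$ is the arcsine law on $[-1,1]$, $f_\theta(x)=f(x)+\theta x$, and $(\theta,G)\in[0,1]\times\mathcal G(\omega)$.*

**(c) Infinite differentiability is not enough.** *For some $f\in C^\infty$, the minimax mean squared error is at least $\exp\{-C(\log\log n)^2\}$ for all large $n$.*

**(d) The exceptional set is needed.** *There is an analytic $f$ with the following property. For every estimator there are a fixed $(\theta,G)$ and a set $\mathcal E$, with $|\mathcal E\cap[1,J]|\ge c\log J$ for infinitely many $J$, such that the mean squared error is at least $n^{-o(1)}$ along $n=\lceil\exp 2^j\rceil$, $j\in\mathcal E$.*

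Part (a) answers the question of [1] negatively, even in its pointwise form. By (d), the bound on $\mathcal E$ in Theorem 1 is optimal up to the exponent of $\log J$.

Unlike [1], Theorem 1 requires a bounded design. It is pointwise in $\theta_0$, it does not locate $\mathcal E$, and it makes no claim about computation.

### 1.4 The method

The method of [1] uses the regression only through $\mathbb E[Y\mid X]$. We use the fact that the latent point $(X,f_\theta(X))$ lies on a graph.

An analytic graph usually satisfies no polynomial equation. A dimension count, familiar from transcendence theory (see [11]), gives polynomials that are extremely small on it. These are useless for estimation if their gradients are also small. Our main tool, Theorem 3, gives approximate equations whose normal derivative is not small. Its proof combines the subadditivity of Chebyshev constants, as in Zaharjuta [12] and Witt Nyström [13], with a pigeonhole argument over scales.

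We eliminate $H$ by cross-multiplying characteristic functions, a device related to that of [14]. The lower bounds use moment matching (as in [15]), the zero-information argument [16], and the periodicity behind Stieltjes's example for the lognormal moment problem.

## 2. Approximate equations for an analytic graph

### 2.1 Statement

Let $K=[-1,1]^m$ and $K_t=\{z\in\mathbb C^m:\operatorname{dist}(z_l,[-1,1])\le t\text{ for all }l\}$. Fix $\rho\in(0,1]$ and a function $\varphi$, holomorphic near $K_{3\rho}$ and real on $K$. Write $\|h\|_E=\sup_E|h|$.

For a power series $F=\sum_\nu F_\nu\,(x,y)^\nu$ in $m+1$ variables, set
$$\|F\|_R^2=7^{m+1}\sum_\nu|F_\nu|^2R^{2|\nu|}\prod_l(1+\nu_l)^2 .$$
This defines a Hilbert space $\mathcal H_R$. Cauchy–Schwarz and the bound $\sum_{a+b=n}\frac{(1+n)^2}{(1+a)^2(1+b)^2}<7$ give
$$\|FF'\|_R\le\|F\|_R\|F'\|_R,\qquad \sum_\nu|F_\nu|R^{|\nu|}\le\|F\|_R. \tag{1}$$
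Put
$$F^\circ(x)=F(x,\varphi(x)),\qquad F^\bullet(x)=\partial_yF(x,\varphi(x)).$$
Call an integer $i\ge0$ **$(\delta,R)$-good** if some $F$ with real coefficients satisfies
$$\|F\|_R\le1,\qquad\|F^\circ\|_K\le\exp(-2^i),\qquad\|F^\bullet\|_K\ge\tfrac12\exp(-\delta2^i).$$
This property is preserved when $R$ decreases.

**Theorem 3.** *There is $R_0$ such that, for every $\delta>0$ and $R\ge R_0$, all but at most $C_\delta\log\log R$ integers $i\ge0$ are $(\delta,R)$-good. The constant $C_\delta$ does not depend on $R$.*

In this section $\|\cdot\|=\|\cdot\|_R$, and constants depend only on $m,\rho,\varphi$ unless indicated. Take $R_0$ large enough for two things to hold. First, the graph of $\varphi$ over $K_{3\rho}$ lies in the polydisc of radius $R-1$. Second, the functions $1$, $y$ and $(x_l-z_l)/\rho$, $z\in K$, have norm at most $R^2$.

Let $\mathcal O$ be the set of functions holomorphic near $K_{3\rho}$ and bounded by $1$ on it. If $\|F\|\le1$, then $F^\circ,F^\bullet\in\mathcal O$. We use three classical facts about $h\in\mathcal O$.

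- **(F1)** Truncating the Chebyshev expansion at degree $d\ge1$ in each variable gives a polynomial $P_dh$, linear in $h$, with $\|h-P_dh\|_K\le Ce^{-cd}$ and $\|P_dh\|\le R^{Cd}$.
- **(F2)** If $Q\subset K$ is a cube of side $s$, then $\|h\|_{K_{2\rho}}\le\|h\|_Q^{\gamma(s)}$, with $\gamma(s)>0$. This is the two-constants theorem, applied in each variable. Put $\gamma=\gamma(2)$.
- **(F3)** $\int_{K_\rho}\log(1/|h|)\le C\log(1/\|h\|_K)$. This is the weak Harnack inequality for the nonnegative superharmonic function $\log(1/|h|)$.

For a finite family $\mathcal L=(\Lambda_a)$ of continuous linear functionals on $\mathcal H_R$, define
$$\operatorname{vol}\mathcal L=\max_{\|F_b\|\le1}|\det(\Lambda_aF_b)|=\prod_a\big\|\Lambda_a|_{\bigcap_{b<a}\ker\Lambda_b}\big\|. \tag{2}$$
Both expressions are the volume spanned by the Riesz representers. If the volume is nonzero, the maximum is attained at any orthonormal basis of their span. Also $\operatorname{vol}(\mathcal L\cup\mathcal L')\le\operatorname{vol}\mathcal L\cdot\operatorname{vol}\mathcal L'$.

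### 2.2 Interpolation points and Chebyshev constants

Let $N(\lambda)$ be the largest dimension of a subspace of $\mathcal H_R$ on which $\|F^\circ\|_K\ge e^{-\lambda}\|F\|$. By (F1), the map $F\mapsto P_dF^\circ$ is injective on such a subspace for some $d=O(\lambda)$. Considering also the constant functions, we get
$$1\le N(\lambda)\le C\lambda^m\qquad(\lambda\ge2\log R). \tag{3}$$

Fix $\lambda\ge2\log R$, put $D=N(\lambda)$, and take a basis $(F_a)$ of a corresponding subspace. Choose $z_1,\dots,z_D\in K$ maximizing $|\det F_a^\circ(z_b)|$. Cramer's rule gives elements $\ell_i$ of the subspace with $\ell_i^\circ(z_j)=\mathbf 1_{i=j}$ and $\|\ell_i^\circ\|_K\le1$. Hence $\|\ell_i\|\le e^\lambda$.

For $\alpha\in\mathbb N^m$, let $[h]_{i,\alpha}$ be the coefficient of $((x-z_i)/\rho)^\alpha$ in the Taylor series of $h$ at $z_i$. Define
$$T_{i,\alpha}F=[F^\circ]_{i,\alpha},\qquad U_{i,\alpha}F=[F^\bullet]_{i,\alpha}.$$
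These functionals have norm at most $1$, by Cauchy's inequality.

Order the pairs $(i,\alpha)$ first by $|\alpha|$, then by $i$, then lexicographically in $\alpha$. Say that $h$ is *monic at $(i,\alpha)$* if $[h]_{i,\alpha}=1$ and all earlier coefficients vanish. Such an $h$ vanishes to order at least $|\alpha|$ at every $z_j$. A product of functions monic at $(i,\alpha)$ and at $(i,\beta)$ is monic at $(i,\alpha+\beta)$.

Let $E_{i,\alpha}$ have minimal norm among the $F$ with $F^\circ$ monic at $(i,\alpha)$, and put $a_{i,\alpha}=\log\|E_{i,\alpha}\|$. The candidates $\ell_i$, $\ell_i^2(x_l-z_{i,l})/\rho$, and products of the latter show that
$$0\le a_{i,\alpha}\le3\lambda\max(1,|\alpha|).$$

From now on $k,w,M$ are powers of two. Let
$$\mathcal T_k=\{T_{i,\alpha}:i\le D,\ |\alpha|<k\},\qquad\mathcal U_k=\{U_{i,\alpha}:i\le D,\ |\alpha|<k\}.$$
Each family has $n_k$ elements, with $Dk^m/m!\le n_k\le Dk^m$. By (2),
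$$S(k):=-\log\operatorname{vol}\mathcal T_k=\sum_{i,\,|\alpha|<k}a_{i,\alpha}\le3k\lambda n_k. \tag{4}$$
Set $\sigma(k)=S(k)/(D\lambda k^{m+1})\in[0,3]$.

Let $k=Mw$ with $M\ge2$. For $|\alpha|<k$, write $\alpha=M\beta+\beta'$ with $0\le\beta'_l<M$. Then $|\beta|<w$. With $e_l$ the unit vectors, put
$$\tilde E_{i,\alpha}=E_{i,\beta}^{\,M}\prod_lE_{i,e_l}^{\,\beta'_l}.$$
The function $\tilde E_{i,\alpha}^\circ$ is monic at $(i,\alpha)$. Each $\beta$ arises from at most $M^m$ values of $\alpha$, so
$$S(k)\le\sum_{i,\,|\alpha|<k}\log\|\tilde E_{i,\alpha}\|\le M^{m+1}S(w)+3mM\lambda n_k\le D\lambda k^{m+1}\Big(\sigma(w)+\frac{3m}w\Big). \tag{5}$$
Taking $M=2$ shows that
$$\sigma^*(k):=\sigma(k)+6m/k\in[0,3+6m]\quad\text{is nonincreasing in }k. \tag{6}$$

### 2.3 When $\sigma^*$ is nearly constant, the normal derivative survives

**Lemma 4.** *Let $k=Mw$ with $M\ge2$. There is $F\in\ker\mathcal T_k$ with $\|F\|=1$ and*
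$$\gamma\log\frac1{\|F^\bullet\|_K}\le k\lambda\Big[\frac CM+m!\,M^m\big(\sigma^*(w)-\sigma^*(k)\big)\Big].$$

*Proof.* Give $T_{i,\alpha}$ the weight $|\alpha|$ and $U_{i,\alpha}$ the weight $|\alpha|+w+\frac12$. Order $\mathcal T_k\cup\mathcal U_w$ by weight, breaking ties by the previous order. For each functional we exhibit a function on which it equals $1$ and all earlier functionals vanish.

For $T_{i,\alpha}$, use $\tilde E_{i,\alpha}$. The earlier $T$'s vanish on it. Each of its factors is monic at an index of degree at most $w$. By the product rule, $\tilde E_{i,\alpha}^\bullet$ therefore vanishes to order at least $|\alpha|-w$ at every $z_j$. The earlier $U_{j,\beta}$ have $|\beta|<|\alpha|-w$, so they vanish too.

For $U_{i,\alpha}$, let $\varphi_i$ be the Taylor polynomial of $\varphi$ at $z_i$ of total degree $w$. Put
$$A_i=\ell_i^{\,w+1}\,(y-\varphi_i(x)),\qquad\Pi=\prod_lE_{i,e_l}^{\,\alpha_l},\qquad B_{i,\alpha}=A_i\Pi .$$
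The function $A_i^\circ$ vanishes to order at least $w+1$ at every $z_j$, and $A_i^\bullet(z_j)=\mathbf 1_{i=j}$. So $B_{i,\alpha}^\circ$ vanishes to order at least $|\alpha|+w+1$ at every $z_j$, and the earlier $T$'s vanish on $B_{i,\alpha}$. Moreover
$$B_{i,\alpha}^\bullet=A_i^\bullet\Pi^\circ+A_i^\circ\Pi^\bullet .$$
The first term is monic at $(i,\alpha)$, and the second vanishes to order at least $|\alpha|+1$ at every $z_j$. Thus $B_{i,\alpha}^\bullet$ is monic at $(i,\alpha)$, as required. Since $|\alpha|<w$ and $R^2\le e^\lambda$, we have $\log\|B_{i,\alpha}\|\le Cw\lambda$.

The resulting matrix is triangular with determinant $1$. By (2) and (5),
$$-\log\operatorname{vol}(\mathcal T_k\cup\mathcal U_w)\le D\lambda k^{m+1}\big(\sigma(w)+3m/w\big)+Cw\lambda n_w .$$
On the other hand, (2) bounds this volume above by $e^{-S(k)}\,\Xi^{n_w}$, where $\Xi=\max_{U\in\mathcal U_w}\|U|_{\ker\mathcal T_k}\|$.

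Now $\sigma(w)+3m/w-\sigma(k)\le\sigma^*(w)-\sigma^*(k)$ and $n_w\ge Dw^m/m!$. Hence $\log(1/\Xi)$ is at most the right side of the lemma. Take a unit vector $F\in\ker\mathcal T_k$ attaining $\Xi$. Cauchy's inequality and (F2) give $\Xi\le\|F^\bullet\|_K^\gamma$. ∎

### 2.4 A Schwarz lemma

Fix a power of two $C_1\ge40/\gamma$.

**Lemma 5.** *Suppose $N(C_1k\lambda)\le2(C_1k)^mD$. Then every $F\in\ker\mathcal T_k$ satisfies $\|F^\circ\|_K\le e^{-c_1k\lambda}\|F\|$, where $c_1>0$ is a constant.*

*Proof.* Put $\mu=C_1k\lambda$ and $q=2N(\mu)$. The hypothesis gives $q\le C_2n_k$. By (3), after enlarging $R_0$, we also have $q\le e^{\gamma\mu/2}$.

A *configuration* $\mathcal C$ is a finite set of points of $K_\rho$, each with a multiplicity. We identify it with a family of functionals: the Taylor coefficients of $F^\circ$ at these points, normalized by $\rho$ as above, of total order less than the multiplicity. Write $|\mathcal C|$ for the number of functionals, and define
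$$\operatorname{score}\mathcal C=\log\operatorname{vol}\mathcal C+4k\lambda|\mathcal C| .$$
The empty configuration has score $0$. By (4), $\operatorname{score}\mathcal T_k\ge k\lambda n_k$.

*Step 1: a nonnegative score forces $|\mathcal C|<q$.* Consider $q$ linearly independent functionals of this kind. Every subspace of dimension greater than $q/2$ contains a unit vector $F'$ with $\|F'^\circ\|_K<e^{-\mu}$. So the span of the Riesz representers has an orthonormal basis half of whose members have this property. On these members every functional is at most $e^{-\gamma\mu}$ in modulus, by (F2). Hadamard's inequality bounds the volume by
$$q^{q/2}e^{-\gamma\mu q/2}\le e^{-\gamma\mu q/4}.$$
If $|\mathcal C|\ge q$, disjoint blocks of size $q$ cover at least half of $\mathcal C$. Then $\log\operatorname{vol}\mathcal C\le-\gamma\mu|\mathcal C|/8\le-5k\lambda|\mathcal C|$, and the score is negative. In particular, all scores are at most $4k\lambda q$.

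*Step 2: if $F^\circ$ is not small, the score can be raised repeatedly.* Let $F\in\ker\mathcal T_k$ with $\|F\|=1$ and $\|F^\circ\|_K=e^{-\beta}>0$. Put $J=\lceil8C_2\rceil$. For $0\le j\le J$, let $V_j$ be the supremum of the scores of configurations in $K_{j\rho/J}$.

Take such a configuration $\mathcal C$, with $j<J$ and nonnegative score, and unit vectors $F_b$ attaining its volume. Translate $\mathcal C$ by $\zeta$, uniformly distributed in the polydisc of radius $\rho/J$. Almost surely $\mathcal C+\zeta$ avoids the $z_i$, so $\mathcal T_k\cup(\mathcal C+\zeta)$ is a configuration in $K_{(j+1)\rho/J}$.

The determinant $W(\zeta)$ of $\mathcal C+\zeta$ on the $F_b$ is holomorphic in $\zeta$. Hence $\mathbb E\log|W(\zeta)|\ge\log\operatorname{vol}\mathcal C$.

The functions $FF_b$ lie in $\ker\mathcal T_k$ and have norm at most $1$. Multiplication by $F^\circ$ acts triangularly on the Taylor coefficients at each point. Therefore
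$$\operatorname{vol}\big(\mathcal T_k\cup(\mathcal C+\zeta)\big)\ge\operatorname{vol}\mathcal T_k\cdot|W(\zeta)|\prod_a|F^\circ(x_a+\zeta)|,$$
where $x_a$ is the point carrying the $a$-th functional of $\mathcal C$. By (F3), $\mathbb E\log|F^\circ(x_a+\zeta)|\ge-C_3\beta$, with $C_3$ depending on the constant $J$. Taking logarithms and expectations, and using Step 1, gives
$$V_{j+1}\ge V_j+k\lambda n_k-C_3\beta q .$$
Since $V_0\ge0$ and $V_J\le4k\lambda C_2n_k$, summation yields $C_3\beta q\ge k\lambda n_k/2$. Thus $\beta\ge k\lambda/(2C_2C_3)$. ∎

### 2.5 Proof of Theorem 3

Let $\lambda_0$ be the power of two in $[2\log R,4\log R)$. Given $\lambda_s$, let $\lambda_{s+1}$ be the first power of two $\lambda>\lambda_s$ with
$$N(\lambda)/\lambda^m>2N(\lambda_s)/\lambda_s^m,$$
or $\infty$ if there is none. By (3), this ratio starts at $\lambda_0^{-m}$ or above and never exceeds $C$. So there are $O(\log\log R)$ windows $[\lambda_s,\lambda_{s+1})$. There are also only $O(\log\log R)$ powers of two in $[1,\lambda_0)$.

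Fix a window and apply the construction above with $\lambda=\lambda_s$. The powers of two in the window are numbers of the form $k\lambda$. The hypothesis of Lemma 5 holds whenever $C_1k\lambda<\lambda_{s+1}$. This excludes at most $\log_2C_1$ of them.

We may assume that $c_1$ is a negative power of two. Put $\delta_1=\gamma c_1\delta$, and choose $M$ so that $C/M\le\delta_1/2$ in Lemma 4. By (6), summing over powers of two,
$$\sum_{k\ge M}\big(\sigma^*(k/M)-\sigma^*(k)\big)\le(3+6m)\log_2M .$$
The terms are nonnegative. So the bracket in Lemma 4 is at most $\delta_1$ for all but $O_\delta(1)$ values of $k$.

For each remaining $k$, Lemmas 4 and 5 give a unit vector $F$ with
$$\|F^\circ\|_K\le e^{-c_1k\lambda},\qquad\|F^\bullet\|_K\ge e^{-\delta c_1k\lambda}.$$
Taking the real or the imaginary parts of the coefficients loses at most a factor $2$. So $i=\log_2(c_1k\lambda)$ is good, if it is nonnegative. Each window thus contributes $O_\delta(1)$ exceptions. ∎

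## 3. Proof of Theorem 1

Rescale so that $\mathcal X=[-1,1]^p$. Take $m=2p$, so that $K=\mathcal X^2$.

### 3.1 From characteristic functions to test functions

Write $\langle h\rangle_b$ for the root mean square of $h$ on the centred cube of half-side $b$.

**Lemma 6.** *Let $\nu$ be a difference of two probability measures on $[-A,A]^{m+1}$, with Fourier transform $\hat\nu$. Let $d\ge1$ be an integer, $0<b\le d/(e^2(m+1)A)$, and $R\ge d/b$. Then*
$$\Big|\int F\,d\nu\Big|\le d^{m+1}\big(\langle\hat\nu\rangle_b+2e^{-d}\big)\|F\|_R .$$

*Proof.* Let $P$ be the Taylor polynomial of $\hat\nu$ of degree $d-1$. On the cube,
$$|\hat\nu-P|\le2((m+1)Ab)^d/d!\le2e^{-d}.$$
Expansion in Legendre polynomials gives $\sup|P|\le d^{m+1}\langle P\rangle_b\le B$ on the cube, where $B=d^{m+1}(\langle\hat\nu\rangle_b+2e^{-d})$.

V. A. Markov's coefficient inequality implies $|Q^{(j)}(0)|\le d^j\|Q\|_{[-1,1]}$ for polynomials $Q$ of degree at most $d$. Applied in each variable, it gives $|\int v^\alpha d\nu|\le B(d/b)^{|\alpha|}$ for $|\alpha|<d$. For $|\alpha|\ge d$ the same bound follows from $2A^{|\alpha|}\le2e^{-d}(eA)^{|\alpha|}$. Now use (1). ∎

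### 3.2 Separating two nearby graphs

In this subsection constants may also depend on $A$ and $\kappa$.

**Lemma 7.** *Let $\pi$ be a product of two $\kappa$-regular laws. Let $h$ and $u/A$ belong to $\mathcal O$ and be real on $K$, with $\|u\|_K\ge1/A$. If $L\ge2$ and $B:=\|h\|_{\operatorname{supp}\pi}\ge e^{-L}$, then*
$$\int u^2h^2\,d\pi\ge L^{-C}B^2 .$$

*Proof.* By Montel's theorem and the identity theorem, there are $q$ and $c>0$ with this property: at every point of $K$, every such $u$ has a derivative of order at most $q$ with modulus at least $c$. On a ball of small radius $s$, the Taylor polynomial of degree $q$ then has root mean square at least $c's^q$, while the remainder is $O(s^{q+1})$. Hence $\int u^2dx\ge cs^C$ on every ball of radius $s$ in $K$.

Let $|h(x_0)|=B$ with $x_0\in\operatorname{supp}\pi$. The point $x_0$ lies in a convex body $S'\subset\operatorname{supp}\pi$ that contains a ball of radius $1/\kappa$. By (F1), $h$ is within $B/10$ on $K$ of a polynomial $P$ of degree $O(L)$. Markov's inequality for convex bodies [17] states that $\|\nabla P\|_{S'}\le4(\deg P)^2\|P\|_{S'}/\operatorname{width}(S')$. So $|h|\ge B/2$ at all points of $S'$ within distance $cL^{-2}$ of $x_0$.

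By convexity this set contains a ball of radius $c'L^{-2}$. On the concentric ball of half the radius, $\pi(dx)\ge L^{-C}dx$. Integrate over that ball. ∎

**Lemma 8.** *Fix $A$, $\kappa$ and $0<\delta<\frac14$. There are $\delta'>0$ and $R_1\ge R_0$ such that the following holds for all large $L$ and all $R\in[R_1,L^2]$.*

*Let $\pi_1,\pi_2$ be products of two $\kappa$-regular laws. Let $u_1/A,\ u_2/A\in\mathcal O$ be real on $K$, with $\|u_1-u_2\|_K\ge1/A$. Let $0<\eta\le A$, and let $\nu_a$ be the image of $\pi_a$ under $x\mapsto(x,\varphi(x)+\eta u_a(x))$. Suppose that*
$$\Big|\int\Psi\,d(\nu_1-\nu_2)\Big|\le e^{-L}\|\Psi\|_R\qquad\text{for all }\Psi\in\mathcal H_R. \tag{7}$$
*Then $\eta\le e^{-cL/\log L}$. If moreover every $i$ with $L/\log^2L\le2^i\le4L$ is $(\delta',2R)$-good, then $\eta\le e^{-(1-2\delta)L}$.*

*Proof.* Put $u=u_1-u_2$. First test (7) with
$$\Psi=(P_du)\cdot\big(y-P_d(\varphi+\eta u_2)\big),\qquad d=\lfloor c'L/\log L\rfloor .$$
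For small $c'$ we have $\|\Psi\|_R\le e^{L/2}$. The integral in (7) equals $\eta\int u^2d\pi_1+O(e^{-cd})$. Lemma 7 with $h=1$ and $L=2$ gives $\int u^2d\pi_1\ge c$. This proves the first claim.

For the second claim, write $\eta=e^{-\ell}$. We may assume $cL/\log L\le\ell\le L$. Choose $i$ with $2\ell\le2^i<4\ell$. It is good, so there is a real $F$ with
$$\|F\|_{2R}\le1,\qquad\|F^\circ\|_K\le\eta^2,\qquad\|h\|_K\ge\tfrac12\eta^{4\delta'},\quad\text{where }h=F^\bullet .$$

Let $B$ be the maximum of $|h|$ on $\operatorname{supp}\pi_1\cup\operatorname{supp}\pi_2$. The hypotheses are symmetric in the two indices, so we may assume that it is attained on $\operatorname{supp}\pi_1$. That set contains a cube whose side is bounded below. By (F2), $B\ge\eta^\delta$ once $\delta'$ is small enough and $L$ is large.

Now take $d=\lceil\sqrt L\rceil$ and test (7) with
$$\Psi=(P_du)\,\partial_yF\,\big(F-\eta\,(P_du_2)\,\partial_yF\big).$$
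Since $\|\partial_yF\|_R\le C\|F\|_{2R}$, we have $\|\Psi\|_R\le e^{C\sqrt L\log L}$.

Choose $R_1$ so that both graphs lie in the polydisc of radius $R_1-1$. On the graph of $\varphi+\eta u_a$, Taylor's formula gives $F=\eta u_ah+O(\eta^2)$ and $\partial_yF=h+O(\eta)$. On that graph, therefore,
$$\Psi=\eta\,(P_du)(u_a-P_du_2)\,h^2+O(\eta^2).$$
By (F1),
$$\int\Psi\,d(\nu_1-\nu_2)=\eta\int u^2h^2\,d\pi_1+O\big(\eta B^2e^{-c\sqrt L}+\eta^2\big).$$
By Lemma 7 the main term is at least $\eta B^2L^{-C}$. Both error terms are negligible against it, because $B^2\ge\eta^{1/2}$ and $\eta\le e^{-cL/\log L}$.

So (7) gives $\eta^{1+2\delta}\le e^{-L+o(L)}$. The claim follows, since $1/(1+2\delta)>1-2\delta$. ∎

### 3.3 Eliminating the response noise

Let $\Phi$ be the true characteristic function, and let the true $G$ be $\kappa_0$-regular. We have $\mathbb E\|\Phi_n-\Phi\|_*\le Cn^{-1/2}$. By the bounded differences inequality, $\|\Phi_n-\Phi\|_*\le t_n$ with probability at least $1-1/n$ for large $n$. The complementary event contributes $O(1/n)$ to $r_n$.

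Work on the first event, and write $\Phi'=\Phi_{\hat\theta_n,\hat G,\hat H}$. The definition of the estimator gives
$$\hat\kappa\le\kappa:=\kappa_0+2,\qquad\|\Phi-\Phi'\|_*\le Ct_n .$$
In particular, $G$ and $\hat G$ are both $\kappa$-regular.

Put $\chi=1$ under (I+) and $\chi=-1$ under (I−). Put $\eta=|\hat\theta_n-\theta_0|$, which we may assume positive, and $\Delta=f_{\hat\theta_n}-f_{\theta_0}$. Define
$$\varphi(x,x')=f_{\theta_0}(x)+\chi f_{\theta_0}(x'),\qquad u_1=\chi\Delta(x')/\eta,\qquad u_2=\Delta(x)/\eta,$$
$$\pi_1=G\otimes\hat G,\qquad\pi_2=\hat G\otimes G .$$
The function $\varphi$ is deterministic. By (A) and (I), the conditions of Lemma 8 on $u_1,u_2,\eta$ hold with a fixed $A$. Let $\nu=\nu_1-\nu_2$, with $\nu_a$ as in that lemma.

Let $\Gamma$ be the characteristic function of $(X,f_{\theta_0}(X))$ under $G$, and $\Gamma'$ that of $(X,f_{\hat\theta_n}(X))$ under $\hat G$. Where $\psi_\varepsilon(s)\psi_H(t)\ne0$, set
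$$\mathcal D(s,t)=\frac{\Phi(s,t)-\Phi'(s,t)}{\psi_\varepsilon(s)\psi_H(t)}=\Gamma(s,t)-\frac{\psi_{\hat H}(t)}{\psi_H(t)}\,\Gamma'(s,t).$$
The ratio $\psi_{\hat H}/\psi_H$ takes the same value at $t$ and at $\chi t$. It therefore cancels in
$$\hat\nu(s,s',t)=\Gamma(s,t)\Gamma'(s',\chi t)-\Gamma'(s,t)\Gamma(s',\chi t)=\mathcal D(s,t)\Gamma'(s',\chi t)-\Gamma'(s,t)\mathcal D(s',\chi t).$$
Hence $\langle\hat\nu\rangle_b\le2\langle\mathcal D\rangle_b$.

### 3.4 Conclusion

Fix $0<\delta<\frac14$. Put $d=\lceil\log n\rceil$ and $L=(\frac12-\delta)\log n$.

Choose a fixed $b>0$ such that $|\psi_\varepsilon\psi_H|\ge\frac12$ on the cube of half-side $b$. Then $\langle\hat\nu\rangle_b\le Ct_n$. For large $n$, Lemma 6 gives (7) with $R=d/b$. The first claim of Lemma 8 proves part 3.

For part 1, let $\mathcal E$ be the set of $j$ for which some $i\in[j-2-2\log_2j,\ j+2]$ is not $(\delta',4^j)$-good. If $j\le J$, such an $i$ is not $(\delta',4^J)$-good either. By Theorem 3 there are $O(\log J)$ such $i$, and each accounts for $O(\log J)$ values of $j\le J$. Thus $|\mathcal E\cap[1,J]|=O(\log^2J)$.

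Let $n$ be large with $j=j(n)\notin\mathcal E$. Then $2^{j-2}\le L\le2^j$ and $2R\le4^j$. So the second claim of Lemma 8 applies, and
$$\eta^2\le n^{-(1-2\delta)^2}\le n^{-1+4\delta}.$$
Add finitely many integers to $\mathcal E$ and rename $\delta$. This proves part 1.

For part 2, take instead $b=\tau d$, with $\tau>0$ small and fixed. Then $\langle\hat\nu\rangle_b\le Ce^{Cb}t_n\le n^{-1/2+\delta/2}$ for large $n$. So (7) holds with the fixed radius $R=\max(R_1,1/\tau)$. By Theorem 3, all large $i$ are $(\delta',2R)$-good. Hence $\eta^2\le n^{-1+4\delta}$ for all large $n$. ∎

## 4. Proof of Theorem 2

### 4.1 Preliminaries

Let $\phi$ denote the standard normal density, in dimension one or two. Let $\mu$ be a probability measure on a fixed compact subset of $\mathbb R^2$, with mean $v_*$, and put $p=\mu*\phi$. Jensen's inequality gives $p\ge c\,\phi(\cdot-v_*)$. So for any density $p'$,
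$$\chi^2(p',p)\le C\Big\|\frac{p'-p}{\sqrt{\phi(\cdot-v_*)}}\Big\|_{L^2}^2. \tag{8}$$
The map
$$\mathbf k(v)=\frac{\phi(\cdot-v)}{\sqrt{\phi(\cdot-v_*)}}$$
is entire from $\mathbb C^2$ to $L^2(\mathbb R^2)$. A Gaussian integral gives $\|\mathbf k(v)\|^2=e^{|v-v_*|^2}$. When $p'=\mu'*\phi$, the right side of (8) is $C\|\int\mathbf k\,d(\mu'-\mu)\|^2$.

The total variation distance between the laws of $n$-samples is at most $\frac12(e^{n\chi^2}-1)^{1/2}$. If it is at most $\frac12$ and the two values of $\theta$ differ by $s$, every estimator has mean squared error at least $s^2/16$ at one of the two points. This is Le Cam's two-point bound.

With the sup norm on $g$, the set $\mathcal G(\omega)$ is a complete metric space. For fixed $n$ and a fixed estimator, both the mean squared error and $\mathbb P(|\hat\theta_n-\theta|>s)$ are lower semicontinuous in $(\theta,g)$, by Fatou's lemma.

### 4.2 Part (a)

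Write $f_\theta=\theta f$. We first show that an entire function $F$ vanishing on the graph of $f_\theta$ is zero.

For the power law, analytic continuation gives $F(e^z,\theta e^{\alpha z})=0$ for all $z\in\mathbb C$. Replace $z$ by $z+2\pi ij$, $j\in\mathbb Z$. As $\alpha$ is irrational, $F(e^z,\cdot)$ has infinitely many zeros on a circle, so $F=0$. For $\theta e^{-1/x}$ and any $y\ne0$, the zeros of $F(\cdot,y)$ accumulate at $0$, so again $F=0$.

Fix $\theta<2$ and $g$ with $\min g>\frac12$. Let $\mathcal V$ be the closure in $L^2$ of the vectors $\int\mathbf k(x,\theta f(x))h(x)\,d\omega$, with $h$ continuous and $\int h\,d\omega=0$. If $\psi\perp\mathcal V$, the entire function $v\mapsto\int\psi\,\mathbf k(v)$ is constant on the graph, hence constant. Its $y$-derivative then vanishes. Therefore
$$\int\partial_y\mathbf k(x,\theta f(x))\,f(x)g(x)\,d\omega\in\mathcal V .$$
By (8) and Taylor's formula, for each $\tau>0$ there is such an $h$ for which the $\chi^2$-distance between the models $(\theta+t,g+th)$ and $(\theta,g)$ is at most $\tau t^2$ for all small $t>0$.

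Suppose that an estimator is $\sqrt n$-consistent at every point. The closed sets
$$\mathcal F_M=\big\{(\theta,g):\mathbb P(\sqrt n\,|\hat\theta_n-\theta|>M)\le\tfrac14\text{ for all }n\big\},\qquad M\in\mathbb N,$$
then cover the parameter space. By Baire's theorem, some $\mathcal F_M$ with $M\ge1$ contains a neighbourhood of a point with $\theta<2$ and $\min g>\frac12$.

Take $t=3M/\sqrt n$. For large $n$, both models above lie in $\mathcal F_M$, so their $n$-samples are at total variation distance at least $\frac12$. But $n\chi^2\le9M^2\tau$, and $\tau$ is arbitrary. This is a contradiction.

Now let $\alpha=a/b$ with positive integers $a,b$. The polynomials $Q_j(t)=\mathbb E(t+\xi)^j$ are monic, so $Q_b(t)=t^b+\sum_{j<b}c_jQ_j(t)$ for some constants $c_j$. Consequently
$$\mathbb E[X^iY^b]=\theta^b\,\mathbb E[X^{i+a}]+\sum_{j<b}c_j\,\mathbb E[X^iY^j],\qquad0\le i\le b .$$
This linear system in $(\theta^b,c_0,\dots,c_{b-1})$ is nonsingular. Otherwise a nonzero polynomial in $x^\alpha$ of degree at most $b$ would be $G$-orthogonal to all polynomials in $x$ of degree at most $b$. That is impossible, since it has at most $b$ sign changes.

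Finally, $\mathbb E[X^iY^j]=\mathbb E[\mathrm{He}_i(Z)Y^j]$, where $\mathrm{He}_i$ is the monic Hermite polynomial. Replacing these expectations by sample means gives a $\sqrt n$-consistent estimator. ∎

### 4.3 Part (b)

Write $X=e^T$ with $T\in[0,1]$. For an entire function $q$, define
$$\mathcal Lq=\frac{e^{-2\pi^2}}{2i}\int_0^1\big[q(t+2\pi i)-q(t-2\pi i)\big]\,dt .$$
Take $q(t)=\phi(z-e^t)\phi(y-t)$. Since $e^t$ is $2\pi i$-periodic,
$$\mathcal Lq=\int_0^1q(t)\sin2\pi(y-t)\,dt .$$

Let $(e_j)$ be the orthonormal Legendre polynomials on $[0,1]$, and put $h=\sum_{j\le k}(\mathcal Le_j)e_j$. Then $h$ is real and $\int_0^1Ph=\mathcal LP$ for all polynomials $P$ of degree at most $k$. In particular $\int_0^1h=0$. Also $\|h\|_{[0,1]}\le C_0^k$ for a constant $C_0\geq 1$. Put $\beta=\frac12C_0^{-k}$ and compare two models.

- In the first, $T$ has density $1+\beta h$, $\xi\sim N(0,1)$, and $\theta=0$. Call the density of $(Z,Y)$ here $p$.
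- In the second, $T$ is uniform and $Y=T+W$, where $W$ has density $\phi(w)(1+\beta\sin2\pi w)$. Thus $\theta=\mathbb EW=2\pi e^{-2\pi^2}\beta$, and $\xi=W-\theta$ is centred with variance at most $1$. Call the density $p'$.

Then $p'-p=\beta(\mathcal Lq-\int_0^1qh)$. As a functional of $q$, this expression annihilates polynomials of degree at most $k$ and is bounded by $\sup_{|t|\le7}|q|$.

Apply it to the $L^2$-valued function $t\mapsto\mathbf k(e^t,t)$, whose norm is at most $e^{Ck}$ for $|t|\le\frac12\log k$. Cauchy's bound on the Taylor remainder and (8) give $\chi^2(p',p)\le(C/\log k)^{2k}$.

For $k=\lceil\log n/\log\log\log n\rceil$ this bound is $n^{-2+o(1)}$. The two values of $\theta$ differ by at least $C^{-k}$, and the two-point bound finishes the proof. ∎

### 4.4 Parts (c) and (d)

Let $T_N$ be the Chebyshev polynomial and $\omega$ the arcsine law. Take $f=\sum_{i\ge1}\eta_iT_{N_i}$, where $\eta_i>0$, $\sum\eta_i<\infty$, $N_1\ge2$, and the integers $N_i$ increase, each dividing the next.

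**Lemma 9.** *Let $k$ be large, $N_i>3kN_{i-1}$ and $N_{i+1}>3kN_i$. Let $g$ be a polynomial probability density with respect to $\omega$, of degree at most $k$. There is a polynomial density $g'$ with $|g'-g|\le Cg/k$ such that, for $\theta\in[0,1]$, the models $(\theta,g)$ and $(\theta+\eta_ik^{-4},g')$ are at $\chi^2$-distance at most $(C/k)^k$.*

*Proof.* Put $t=k^{-4}$ and
$$w(x,u)=1+2\sum_{j=1}^kT_j(u)\int T_j(v-tx)\,\omega(dv).$$
We have $\int T_j\,d\omega=0$, and $|T_j'|\le Ck^2$ on $[-1-t,1+t]$. So $|w-1|\le C/k$ on $[-1,1]^2$. Orthogonality of the $T_j$ gives, for every polynomial $Q$ of degree at most $k$,
$$\int w(x,u)\,Q(u+tx)\,\omega(du)=\int Q\,d\omega. \tag{9}$$
Set $g'(x)=g(x)\,w(x,T_{N_i}(x))$.

Let $X\sim\omega$, and write $f_\theta(X)=P(X)+\eta_iU+V$. Here $\deg P\le N_{i-1}$, $U=T_{N_i}(X)$, and $V$ is a function of $T_{N_{i+1}}(X)$. The moments of the latent point under the second model are
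$$\mathbb E\Big[g(X)\,w(X,U)\,X^a\big(P(X)+\eta_i(U+tX)+V\big)^b\Big].$$

The substitution $X=\cos\vartheta$ shows that a polynomial in $X$ of degree less than $N$ is uncorrelated with every bounded function of $T_N(X)$. Let $a+b\le k$.

- Expand in powers of $V$. The coefficients are polynomials in $X$ of degree at most $3kN_i<N_{i+1}$. So $V$ may be replaced by an independent copy.
- Then expand in powers of $U$. The coefficients have degree at most $3kN_{i-1}<N_i$ in $X$. So $U$ may also be replaced by an independent copy.

The same replacements are valid in the first model. By (9), the two latent laws have equal moments up to total degree $k$. In particular, $g'$ is a probability density.

For $|v|\le\sqrt k$ we have $\|\mathbf k(v)\|\le e^{Ck}$. So on a fixed compact set, $\mathbf k$ is within $(C/\sqrt k)^k$ of its Taylor polynomial of degree $k$. Now apply (8). ∎

*Proof of (c).* Take $N_i=2^{2^i}$ and $\eta_i=\exp(-\log^2N_i)$. Then $f\in C^\infty$, because $\|T_N^{(s)}\|_{[-1,1]}\le N^{2s}$.

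Let $k=\lceil\log n\rceil$, $g=1$ and $\theta=0$. Let $i$ be the least index with $N_{i-1}>3k$. Lemma 9 applies and gives $n\chi^2\to0$. Since $N_i\le(3k)^4$, the separation $\eta_ik^{-4}$ is at least $\exp\{-C(\log\log n)^2\}$. ∎

*Proof of (d).* Take $N_1=2$, $N_{i+1}=2^{N_i^4}$ and $\eta_i=2^{-N_i}$. Then $f$ is holomorphic near $[-1,1]$.

For a large $i$, write $a=N_{i-1}$, $N=N_i$ and $k=N/(4a)$. Then $k\log k\asymp a^3N$. Let
$$W_i=\{j:aN\le2^j<a^2N\},\qquad n_j=\lceil\exp2^j\rceil .$$
The set $W_i$ has $\log_2a$ elements, all at most $2a^4$. Moreover $n_j(C/k)^k\to0$ uniformly in $j\in W_i$ as $i\to\infty$.

Let $O_i$ be the set of $(\theta,g)$ at which the given estimator has mean squared error greater than $e^{-3N_i}$ at sample size $n_j$, for at least half of the $j\in W_i$. This set is open.

Points with $\theta<1$ and polynomial $g>\frac12$ are dense. Fix one, and let $i$ be large. Lemma 9 supplies a second point, which tends to the first as $i\to\infty$, with separation $2^{-N}k^{-4}\ge e^{-N}$. For each $j\in W_i$, the two-point bound gives mean squared error greater than $e^{-3N}$ at one of these two points. So one of them lies in $O_i$.

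Hence $\bigcup_{i\ge I}O_i$ is open and dense for every $I$. By Baire's theorem, some $(\theta,g)$ lies in infinitely many $O_i$. For each such $i$, its mean squared error exceeds $e^{-3N}\ge n_j^{-3/a}$ for at least $\frac12\log_2a$ indices $j\le2a^4$. Let $\mathcal E$ be the set of all these indices. ∎
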